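\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator\supp{supp}

\begin{document}

\title{A Short Proof for Persuasion with Ambiguous Receiver Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sapiro-Gheiler studies a Sender who knows only the mean of Receiver's cutoff and
maximizes her worst-case chance of persuading him. His main results show that
truncated uniform distributions of posterior means are optimal with two states, and
with a unimodal prior when the mean cutoff is small or large. I give a short,
self-contained proof of these results, including their uniqueness statements.
Dropping the requirement that the posterior means average to the prior mean turns
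Sender's problem into the choice of a straight line, and the requirement can be
restored afterwards at no cost. The same argument shows that a truncated uniform
distribution is optimal for every prior and every mean cutoff, which settles the
intermediate case left open in the original work.

\medskip
\noindent\emph{JEL Classification:} D81, D82, D83
\end{abstract}

\maketitle

\section{Introduction}

Suppose a manufacturer is designing a public test of a new battery. Each customer
will buy if the expected lifetime of the battery exceeds a personal standard. Market
research has revealed the average standard and nothing else, so the manufacturer
judges a test by the sales it guarantees whatever the spread of standards may be.
Which test should she choose? How much does the answer depend on the shape of her
prior about the battery?

\citet{SG}, henceforth SG, formulates this problem and answers it in three
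propositions. With two states he finds all optimal distributions of posterior means.
With a continuous unimodal prior he considers \emph{double-truncated uniform
distributions} (DTUs), which are uniform on an interval apart from an atom at its left
end. When the mean cutoff is small, one particular DTU is optimal, and all optimal
distributions share its concavification. When the mean cutoff is large, no
distribution beats every DTU. Intermediate mean cutoffs are left open.

I derive all three propositions from one reduction. Sender's guarantee is determined
by a line lying above her cdf. That line, capped at one, is itself a cdf, which I call
a \emph{ramp}. A ramp may have too low a mean to be feasible, but it inherits every
other constraint. Conversely, a ramp satisfying those other constraints becomes
feasible when its lowest values are moved up to a common floor. This move cannot hurt
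Sender, and it produces a DTU. So Sender may as well choose a ramp.

Optimality of DTUs is then immediate. The binary-state solution is the peak of a
quadratic. The result for small mean cutoffs holds because two distinct lines cross at
most once. None of these steps uses unimodality, and the conclusions are stronger than
the original ones: an optimal DTU always exists, and the solution for small mean
cutoffs remains optimal throughout the intermediate range. One hypothesis in SG is
misprinted. I work under a condition implied by the version used in his proofs, and I
show by example that the printed version does not suffice.

\section{Related Literature}

The model belongs to the persuasion framework of \citet{KG}. \citet{KMZL} treat a
privately known cutoff with a known distribution, and \citet{HW} treat a maxmin Sender
who is unsure of Receiver's private information. I concentrate here on earlier proofs
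and on the origins of the tools I use.

The closest work is SG, whose results I cite by their numbers in the arXiv version. He
proves the binary-state result in two ways. One passes through a minimax theorem and
the Captain Lotto games of \citet{Hart} and \citet{Amir}; the other is geometric and
takes five lemmas beyond the concavification formula. For continuous priors, where I
know of no other proof, he fixes the mean from the start. The slope of a DTU then
depends on its truncation point through a square-root formula. He optimizes separately
for each intercept, and locates the binding constraint by classifying the crossings of
a DTU with the prior and applying the implicit function theorem. The proof below needs
none of these steps. It does keep two of his ideas: the concavification formula, which
I reprove as Lemma~\ref{lm:cav}, and the comparison of an arbitrary distribution with a
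tangent line through their tail integrals (his Appendices A3 and B5).

The other ingredients also have precedents. Supporting lines are a standard device in
robust design \citep{Carroll,CFKMMM}. \citet{GK} express feasibility through
integrated cdfs, and \citet{RS} reduce an information design problem to a parametric
family by improving an arbitrary signal. Raising a distribution to a floor is an
instance of the classical decomposition of the increasing convex order into the usual
stochastic order and the convex order \citep[Chapter 1]{MS}. The uniform strategy for
Nature in Appendix B3 is familiar from Lotto-type games \citep{BC,Myerson}. My
contribution is to relax the mean before optimizing, and to read the results off the
relaxed problem. The proofs rely on no result from these works.

\section{Model}
\label{sec:model}

\subsection{Setup and Preferences}

The model is that of SG. A state $\omega\in[0,1]$ has prior cdf $F$ and mean
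$\pi\in(0,1)$. Sender commits to a signal about $\omega$. Receiver has a cutoff
$r\in[0,1]$ and acts exactly when his posterior mean $q$ is strictly greater than $r$.
Sender wants him to act. All she knows about the distribution $T$ of cutoffs is that
its mean is $r^*\in(0,1)$.

\subsection{The Maxmin Persuasion Problem}

For a cdf $H$ on $[0,1]$, define the tail integral
\[
C_H(x)=\int_x^1\bigl(1-H(q)\bigr)\,dq ,
\]
so that $C_H(0)$ is the mean of $H$. Sender chooses a distribution of posterior means
among the mean-preserving contractions of $F$. That is, $H$ is \emph{feasible} if
\begin{equation}\label{eq:feas}
C_H(x)\le C_F(x)\ \text{ for all }x\in[0,1],\qquad\text{and}\qquad C_H(0)=\pi .
\end{equation}
Since $\int_0^xH=x-C_H(0)+C_H(x)$, this is SG's Bayes-plausibility constraint. Sender
maximizes, over feasible $H$, the utility
\[
V(H)=\inf\Bigl\{\int\bigl(1-H(r)\bigr)\,dT(r)\ :\ T\text{ on }[0,1]\text{ has mean }r^*\Bigr\}.
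\]
Write $\bar H$ for the \emph{concavification} of $H$, the least concave function on
$[0,1]$ that lies above it.

\begin{lemma}\label{lm:cav}
For every cdf $H$ on $[0,1]$, $V(H)=1-\bar H(r^*)$.
\end{lemma}
\begin{proof}
See Appendix A1.
\end{proof}

\subsection{Ramps}

For $y\in[0,1]$ and $u\in(0,1]$, the \emph{ramp} with intercept $y$ and endpoint $u$ is
the cdf of $y\,\delta_0+(1-y)\,U[0,u]$, where $\delta_0$ is the point mass at $0$ and
$U$ denotes a uniform distribution. Thus
\[
R(q)=\min\Bigl\{1,\ y+\frac{1-y}{u}\,q\Bigr\},\qquad
C_R(x)=\frac{1-y}{2u}\,(u-x)_+^2 .
\]
Call $R$ \emph{affordable} if $C_R\le C_F$ on $[0,1]$. This is \eqref{eq:feas} without
the equality, so an affordable ramp may have mean below $\pi$.

The \emph{truncation} of $R$ at $\ell$ is the cdf equal to $0$ on $[0,\ell)$ and to $R$
on $[\ell,1]$. A DTU is a truncation of a ramp, with $\ell$ chosen to make the mean
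$\pi$. As in SG, the point mass $\delta_\pi$ counts as a degenerate DTU.

\begin{lemma}\label{lm:ramp}
Let $F$ be any prior.
\begin{enumerate}
\item[(a)] If $H$ is feasible and $V(H)>0$, there is an affordable ramp $R\ge H$ with
$1-R(r^*)=V(H)$.
\item[(b)] Every affordable ramp has exactly one feasible truncation.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix A1.
\end{proof}

Call a ramp \emph{best} if it maximizes $1-R(r^*)=(1-y)(1-r^*/u)_+$ among affordable
ramps.

\begin{corollary}\label{cor:red}
A best ramp exists, its value $W$ is Sender's maximum utility, and its feasible
truncation is optimal. If $W>0$, a feasible cdf is optimal if and only if it lies
below some best ramp.
\end{corollary}
\begin{proof}
See Appendix A1.
\end{proof}

\section{The Binary-State Setting}
\label{sec:bin}

The first application is SG's Proposition 1.

\begin{proposition}\label{prop:bin}
Let $\supp(F)=\{0,1\}$. If $\pi>1/2$, a cdf $H$ on $[0,1]$ is optimal if and only if it
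has mean $\pi$ and $H(q)\le q$ for all $q$. If $\pi\le1/2$, the unique optimal
distribution is
\[
\begin{cases}
U[0,2\pi] & \text{if } r^*\le\pi,\\[2pt]
(1-\pi/r^*)\,\delta_0+(\pi/r^*)\,U[0,2r^*] & \text{if } \pi\le r^*\le 1/2,\\[2pt]
(1-2\pi)\,\delta_0+2\pi\,U[0,1] & \text{if } r^*\ge 1/2.
\end{cases}
\]
\end{proposition}
\begin{proof}
See Appendix A2.
\end{proof}

With two states, affordability only limits the area $(1-y)u/2$ of the triangle above
the ramp. For a given area the ideal endpoint is $u=2r^*$. The three cases record
whether this point falls to the left of, inside, or to the right of the permitted
interval $[2\pi,1]$.

\section{The Continuous-State Setting}
\label{sec:cont}

SG's continuous priors have a continuous density $f$ that is strictly increasing up to
a mode and strictly decreasing after it. In particular, they are atomless and have full
support. He adds a condition whose stated purpose is to make the binary-state solutions
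infeasible. I use only the following part of that requirement:
\begin{equation}\label{eq:hyp}
U[0,2\pi]\text{ is not feasible.}
\end{equation}
His text prints the condition as $f'(0)<1-2\pi$, while his proofs (Appendix B3 there)
use $f(0)<1-2\pi$ and $f(0)<1/(2\pi)$. Either of the last two gives $F(q)<q/(2\pi)$ for
small $q>0$, and hence \eqref{eq:hyp}. The derivative must be a misprint, since under
the printed condition his Proposition 2 is false; see Section~\ref{sec:closed}.

\subsection{Optimal Distributions with Small or Intermediate $r^*$}

Let $u_0$ be the largest $u\le1$ for which $U[0,u]$ is affordable. Let $R_0$ be the cdf
of $U[0,u_0]$, and let $G_0$ be its feasible truncation. Because $u_0$ cannot be raised,
some constraint binds. Let $x_0$ be the largest $x\in[0,u_0]$ with $C_{R_0}(x)=C_F(x)$,
and put
\[
r_0=\frac{x_0+u_0}{2}.
\]
Appendix B1 checks that these objects exist for every prior, and that $G_0$ is the
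$0$-optimal DTU, which SG writes as $G_0^{\beta(0)}$. His threshold $q_i$ is the
smallest positive point at which $G_0$ meets $F$.

\begin{proposition}\label{prop:small}
\leavevmode
\begin{enumerate}
\item[(a)] Let $F$ be any prior and let $r^*<r_0$. Then $G_0$ is optimal, and every
optimal distribution has the same concavification as $G_0$, namely $R_0$.
\item[(b)] Let $F$ be atomless with support $[0,1]$, and assume \eqref{eq:hyp}. Then
either $r_0=1$ or $r_0>\max\{q_i,\pi\}$. Hence the conclusions of \textup{(a)} hold
whenever $r^*\le\max\{q_i,\pi\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix B2.
\end{proof}

The range $r^*\le q_i$ is SG's Proposition 2, and the range $q_i<r^*<\pi$ is the case
he leaves open. The reason for the result is that a rival line starts weakly above the
line of $R_0$ at $0$. To do better it must be below that line at $r^*$, and then it
stays below. In particular it is below at $r_0$, the midpoint of $[x_0,u_0]$, so it
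leaves more area above it on that interval. The constraint at $x_0$ has no room for the
extra area.

\subsection{Optimal Distributions with Large $r^*$}

SG's Proposition 3 says that, for $r^*\ge\pi$, no distribution is strictly better than
all DTUs. It leaves open whether the supremum is attained. The reduction gives more.

\begin{proposition}\label{prop:large}
For every prior $F$ and every $r^*\in(0,1)$, some DTU is optimal among all feasible
distributions.
\end{proposition}
\begin{proof}
The feasible truncation of a best ramp is a DTU, and it is optimal by
Corollary~\ref{cor:red}.
\end{proof}

\section{Extensions}
\label{sec:ext}

The proof of SG's three propositions does not depend on this section.

\subsection{Finitely Many States}

Propositions \ref{prop:small}(a) and \ref{prop:large} already allow finite support. SG's
finite-state version of Proposition 2 replaces $q_i$ with the first interior atom at
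which the constraint binds for $G_0$. Appendix B1 shows that every binding point below
the top of $\supp(F)$ is smaller than $r_0$, so that version follows too.

\subsection{A Closed Form for Unimodal Priors}
\label{sec:closed}

Unimodality has played no role so far. It does make the best ramp explicit for the
remaining values of $r^*$.

\begin{proposition}\label{prop:closed}
Let $F$ have a continuous density that is strictly increasing on $[0,m)$ and strictly
decreasing on $(m,1]$, for some $m\in[0,1]$. Let $r^*\ge r_0$, and define $x\in[0,1)$ by
$\mathbb E[\omega\mid\omega>x]=r^*$. Then Sender's maximum utility is $(1-F(x))/2$, and
the line through $(x,F(x))$ and $(2r^*-x,1)$ defines a best ramp.
\end{proposition}
\begin{proof}
See Appendix B3.
\end{proof}

A Sender who knew the cutoff to be $r^*$ would pool the states above $x$ and obtain
$1-F(x)$, up to tie-breaking. In this range, then, ambiguity costs her exactly half of
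her utility.

For an example, take $F(q)=2q-q^2$, so that $\pi=1/3$ and $C_F(x)=(1-x)^3/3$. On
$[0,2/3]$, the function $C_F$ exceeds the tail integral of $U[0,2/3]$ by
$x^2(1/4-x/3)$. Hence $G_0=U[0,2/3]$, $x_0=0$, $r_0=1/3$ and $q_i=1/2$. At $r^*=q_i$ the
distribution $G_0$ yields $1/4$, whereas Proposition~\ref{prop:closed} gives $x=1/4$ and
the value $9/32$. This prior violates \eqref{eq:hyp} but satisfies $f'(0)=-2<1-2\pi$. So
the printed condition does not imply that $G_0$ is optimal for all $r^*\le q_i$.

\section{Conclusion}

When only the mean cutoff is known, Sender's guarantee depends on a single line above
her cdf. The prior matters only by limiting which lines she can afford, and the atom of
a DTU serves only to restore the mean. Treating these two matters separately shortens
the proofs of SG's results and extends the optimality of DTUs to all priors and all
mean cutoffs.

\section*{Appendix A: Omitted Proofs for Sections \ref{sec:model} and \ref{sec:bin}}

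\subsection*{A1: The Reduction to Ramps}

Two facts follow directly from the definition of the tail integral and are used
throughout. If $H\le H'$, then $C_{H'}\le C_H$. Also,
\begin{equation}\label{eq:floor}
C_F(x)=\pi-\int_0^x(1-F)\ \ge\ \pi-x .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm:cav}]
Let $\varphi(r)$ be the supremum of $\int H\,dT$ over distributions $T$ on $[0,1]$ with
mean $r$. Point masses show that $\varphi\ge H$, and mixtures show that $\varphi$ is
concave. By Jensen's inequality, $\varphi$ lies below every concave function above $H$.
So $\varphi=\bar H$, and $V(H)=1-\varphi(r^*)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:ramp}]
(a) Let $L$ be a supporting line of $\bar H$ at the interior point $r^*$. Then $L\ge H$,
so $L(0)\ge0$ and $L(1)\ge1$, while $L(r^*)=1-V(H)<1$. Thus $L$ is increasing and
reaches $1$ at some $u\in(r^*,1]$. The function $R=\min\{1,L\}$ is therefore a ramp with
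$R\ge H$ and $1-R(r^*)=V(H)$. It is affordable because $C_R\le C_H\le C_F$.

(b) The truncation $G$ of $R$ at $\ell$ has mean $\ell+C_R(\ell)$. This is continuous in
$\ell$, and strictly increasing because its derivative is $R(\ell)>0$ for $\ell>0$. It
is at most $\pi$ at $\ell=0$ and at least $\pi$ at $\ell=\pi$, so exactly one $\ell$
makes it equal to $\pi$. For that $\ell$, we have $C_G(x)=C_R(x)\le C_F(x)$ when
$x\ge\ell$, and $C_G(x)=\pi-x\le C_F(x)$ when $x\le\ell$, by \eqref{eq:floor}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:red}]
Ramps with $u<r^*$ have value $0$ and can be ignored. The affordable pairs
$(y,u)\in[0,1]\times[r^*,1]$ form a closed set, which contains $(1,1)$. The value is
continuous on this set, so a best ramp exists. By Lemma~\ref{lm:ramp}(a), no feasible
cdf yields more than $W$. If a cdf $H$ lies below a best ramp $R$, then $\bar H\le R$
because $R$ is concave, so $V(H)\ge W$ by Lemma~\ref{lm:cav}. This applies in particular
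to the feasible truncation of $R$. Finally, if $W>0$ and $H$ is optimal, the ramp in
Lemma~\ref{lm:ramp}(a) is a best ramp above $H$.
\end{proof}

\subsection*{A2: Two States}

\begin{proof}[Proof of Proposition \ref{prop:bin}]
Here $C_F(x)=\pi(1-x)$. Every tail integral is convex and vanishes at $1$, so
$C_H\le C_F$ if and only if $C_H(0)\le\pi$. Thus feasibility means having mean $\pi$,
and affordability means $(1-y)u\le2\pi$. Taking $u=1$ and $y$ slightly below $1$ shows
that $W>0$. Where it is positive, the value $(1-y)(1-r^*/u)$ is strictly increasing in
$1-y$ and in $u$.

If $\pi>1/2$, the only best ramp is therefore $y=0$, $u=1$, which is $R(q)=q$.
Corollary~\ref{cor:red} gives the claim.

If $\pi\le1/2$, a best ramp has $(1-y)u=2\pi$, since otherwise $1-y$ or $u$ could be
raised. So $u\in[2\pi,1]$, and the value is $2\pi(1/u-r^*/u^2)$. This is a strictly
concave quadratic in $1/u$ that peaks at $u=2r^*$. The best ramp $R$ is thus unique: $u$
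is the point of $[2\pi,1]$ closest to $2r^*$, and $1-y=2\pi/u$. These are the three
listed distributions. Since $R$ has mean $\pi$, the only cdf $H\le R$ with mean $\pi$ is
$R$ itself. By Corollary~\ref{cor:red}, $R$ is the unique optimum.
\end{proof}

\section*{Appendix B: Omitted Proofs for Sections \ref{sec:cont} and \ref{sec:ext}}

\subsection*{B1: The Binding Constraint}

Let $F$ be any prior. The tail integral of $U[0,\pi]$ is at most $(\pi-x)_+$, so this
ramp is affordable by \eqref{eq:floor}. Affordability is a closed condition, so $u_0$
exists and $u_0\ge\pi$.

A feasible DTU with intercept $0$ and slope $1/u$ lies below the cdf of $U[0,u]$. That
ramp is then affordable, so $u\le u_0$. Hence $G_0$ has the least slope among these
DTUs, which is SG's characterization of $G_0^{\beta(0)}$.

Next, $C_{R_0}(x)=C_F(x)$ for some $x\in[0,u_0]$. If $u_0=1$, take $x=1$. Otherwise take
$u_n\downarrow u_0$. Since $U[0,u_n]$ is not affordable, there are $x_n\in[0,u_n)$ with
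$(u_n-x_n)^2/(2u_n)>C_F(x_n)$, and any limit point of $(x_n)$ will do. By continuity
there is a largest such point $x_0$.

Let $\ell$ be the truncation point of $G_0$. By \eqref{eq:floor},
\begin{equation}\label{eq:x0}
\ell+C_{R_0}(\ell)=\pi\le x_0+C_F(x_0)=x_0+C_{R_0}(x_0).
\end{equation}
Since $x+C_{R_0}(x)$ is strictly increasing, $\ell\le x_0$.

For the finite-state claim, suppose that $C_{G_0}(x)=C_F(x)$ at some $x<\max\supp(F)$.
This common value is positive, so $x<u_0$. Either $x<\ell$ or $C_{R_0}(x)=C_F(x)$, and in
both cases $x\le x_0$. Therefore $x<r_0$.

\subsection*{B2: Small and Intermediate $r^*$}

\begin{proof}[Proof of Proposition \ref{prop:small}]
(a) Since $r^*<r_0\le u_0$, we have $W\ge1-r^*/u_0>0$. Let $R=\min\{1,L\}$ be a best
ramp, with $L$ affine, and let $L_0(q)=q/u_0$. Then
\[
L(0)\ge L_0(0),\qquad L(r^*)\le L_0(r^*),\qquad L(r_0)\ge L_0(r_0).
\]
The first inequality holds because $y\ge0$, and the second because $R$ is best. For the
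third, suppose first that $x_0<u_0$. The average of an affine function over an interval
is its value at the midpoint, so
\begin{align*}
(u_0-x_0)\bigl(1-L(r_0)\bigr)&=\int_{x_0}^{u_0}(1-L)\ \le\ C_R(x_0)\ \le\ C_F(x_0)\\
&=C_{R_0}(x_0)=(u_0-x_0)\bigl(1-L_0(r_0)\bigr).
\end{align*}
If instead $x_0=u_0=r_0$, then $C_R(r_0)\le C_F(r_0)=0$, so $L(r_0)\ge1=L_0(r_0)$.

The affine function $L-L_0$ is thus nonnegative at both ends of $[0,r_0]$ and
nonpositive at the interior point $r^*$. It must vanish, so $R_0$ is the only best ramp.
By Corollary~\ref{cor:red}, $G_0$ is optimal and every optimal $H$ satisfies $H\le R_0$.

Such an $H$ also satisfies $C_H(x_0)\le C_F(x_0)=C_{R_0}(x_0)$. Together with $H\le R_0$
and right-continuity, this forces $H=R_0$ on $[x_0,1]$. So $\bar H=1$ on $[u_0,1]$, and
concavity with $\bar H(0)\ge0$ gives $\bar H\ge R_0$. The reverse inequality holds
because $R_0$ is concave and lies above $H$. Hence $\bar H=R_0$ for every optimal $H$,
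including $G_0$.

(b) If $u_0=1$, then $x_0=r_0=1$. Suppose $u_0<1$. Full support gives $C_F(u_0)>0$, so
$x_0<u_0$. Also $x_0>0$, for otherwise $R_0$ would be the feasible distribution
$U[0,2\pi]$. Thus $x_0$ is an interior minimizer of $C_F-C_{R_0}$, whose derivative is
$F-R_0$. Since $x_0\ge\ell$, it follows that $F(x_0)=R_0(x_0)=G_0(x_0)$. Hence
$q_i\le x_0<r_0$. Finally, \eqref{eq:x0} gives
\[
\pi\le x_0+\frac{(u_0-x_0)^2}{2u_0}<x_0+\frac{u_0-x_0}{2}=r_0 .\qedhere
\]
\end{proof}

\subsection*{B3: The Closed Form}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
Write $S=1-F$ and $s=\sqrt{2C_F}$; both are positive on $[0,1)$. A ramp with slope $b^2$,
where $b\ge0$, and endpoint $u$ is affordable exactly when the line $q\mapsto b(u-q)$
lies below $s$ on $[0,1]$. For $R_0$ this line has $b_0=u_0^{-1/2}$ and touches $s$ at
$x_0$.

Since $r_0\le r^*<1$, we have $u_0<1$, and so $x_0<u_0$. Moreover $F(x_0)=R_0(x_0)$. This
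was shown in B2 when $x_0>0$, and it is trivial when $x_0=0$. The line is therefore
tangent to $s$ at $x_0$, and because it lies below $s$, we have $s''(x_0)\ge0$.

On $[0,1)$ we have $s'=-S/s$ and $s''=k/s^3$, where $k=2C_Ff-S^2$. In the Stieltjes
sense $dk=2C_F\,df$, so $k$ increases up to $m$ and decreases afterwards. As $k(x_0)\ge0$
and $k(1)=0$, we get $k\ge0$ on $[x_0,1]$. So $s$ is convex there.

The tangent to $s$ at a point $x\in[x_0,1)$ is $b(u-q)$, with
\[
b=\frac{S(x)}{s(x)},\qquad u=x+\frac{2C_F(x)}{S(x)},\qquad\text{so that}\qquad
\frac{x+u}{2}=\mathbb E[\omega\mid\omega>x].
\]
The conditional mean is continuous and strictly increasing in $x$, equals $r_0$ at
$x_0$, and tends to $1$. The point $x$ in the statement therefore exists, lies in
$[x_0,1)$, and has $u=2r^*-x$.

By convexity, the tangent at this $x$ lies below $s$ on $[x_0,1]$, and $b\le b_0$. It
follows that on $[0,x_0]$ it lies below the tangent at $x_0$, and hence below $s$.
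Evaluating at $1$ gives $u\le1$. Evaluating at $0$ gives $bu\le b_0u_0$, and so
$b^2u\le b_0^2u_0=1$. Thus $y=1-b^2u$ and $u$ define an affordable ramp $R$. It satisfies
$1-R(x)=b^2(u-x)=S(x)$, so its value at the midpoint $r^*$ of $[x,u]$ is $S(x)/2$.

Conversely, the cutoff distribution $U[x,u]$ has mean $r^*$, so every feasible $H$ has
\[
V(H)\le\frac1{u-x}\int_x^u(1-H)\le\frac{C_F(x)}{u-x}=\frac{S(x)}2 .
\]
By Corollary~\ref{cor:red}, $W=S(x)/2$ and $R$ is a best ramp.
\end{proof}

\end{document}
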